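\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{braket}

\begin{document}

\title{Finite-range spin chains where all the eigenstates are Matrix-Product-States: \\ construction and optimal bound on transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Many-Body-Localized models of Monthus have Matrix-Product-States (MPS) of bond dimension two as eigenstates, but their Hamiltonians contain strings of unbounded length. For every $D\geq 2$, we first construct Hamiltonians with three-site interactions whose eigenstates are all exact MPS of bond dimension at most $D$. For $D=2$ and strong fields, they have a complete set of exponentially localized integrals of motion. We then prove that MPS eigenstates suppress transport for every finite-range Hamiltonian: in any eigenstate of Schmidt rank $D$, the root-mean-square energy that crosses the cut during the time $t$ is at most of order $D\ln t/\ln\ln t$, uniformly in the system size. Our models show that this bound is optimal both in $D$ and in $t$. Finally we derive the consequences for stationary ensembles, for arbitrary initial states, for conserved charges, and for eigenstates that only satisfy an entropic area-law.
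\end{abstract}

\maketitle

\section{Introduction}

Many-Body-Localization has a dynamical description, the absence of transport, and a static description, the entanglement area-law of excited eigenstates \cite{review,bauer}. Both are explained by Local Integrals of Motion (LIOMs) \cite{swingle,serbyn,huse}, and the area-law motivates the representation of the whole spectrum by Matrix-Product-States (MPS) \cite{pekker,chandran}. Rigorous results usually concern specific strongly disordered Hamiltonians \cite{imbrie,deroeck,lla}. At the model-independent level, Friesdorf {\it et al.} \cite{friesdorf} proved that strong dynamical localization, with generic assumptions on the spectrum, leads to approximate MPS eigenstates. They left open the converse question, whether an area-law for all eigenstates prevents excitations from travelling.

Monthus \cite{monthus} started from the static side. She wrote an orthonormal basis of MPS of bond dimension two, constructed its parent Hamiltonians, and computed their memory effects. This construction has two limitations. The first is locality: for generic angles, a finite-range parent Hamiltonian of that basis can act only on a bounded number of spins at one end of the chain (Appendix \ref{app_range}). The second is that the memory effects are computed for one special basis, so they do not show what follows from the MPS property itself.

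Here we remove both limitations. We construct finite-range models for every bond dimension, and we determine how much energy transport the MPS property allows in an arbitrary finite-range chain. To state the main result, consider an open chain with
\begin{equation}
H=\sum_b \Phi_b=H_L+V+H_R,\qquad H_L=\sum_{b<0}\Phi_b,\quad V=\Phi_0,\quad H_R=\sum_{b>0}\Phi_b ,
\label{setting}
\end{equation}
where the hermitian term $\Phi_b$ acts on the two sites of the bond $b$ and $\|\Phi_b\|\le 1$. The local dimensions are finite but arbitrary, so every finite-range Hamiltonian with bounded terms takes this form after grouping sites and rescaling. With $O(t)=e^{iHt}Oe^{-iHt}$, the energy transferred across the bond $0$ is
\begin{equation}
\Delta(t)\equiv H_L(t)-H_L .
\end{equation}
For a normalized state with Schmidt weights $\lambda_1\ge\lambda_2\ge\dots$ across this bond, we define
\begin{equation}
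\delta_D^2\equiv\sum_{i>D}\lambda_i,\qquad\qquad \ell(t)\equiv\frac{\ln t}{\ln\ln t}\ \ (t\ge16),\qquad \ell(t)\equiv\ell(16)\ \ (t<16).
\end{equation}
The letters $C$ and $c$ denote positive universal constants, whose values may change from line to line.

{\bf Main result.} {\it Every normalized eigenstate $\psi$ of Eq. \ref{setting} satisfies, for all integers $D\ge1$ and all $t\geq 0$,}
\begin{equation}
\|\Delta(t)\psi\|\le C\left[D\,\ell(t)+t\,\delta_D\right].
\label{main}
\end{equation}
{\it For an MPS of bond dimension $D$, one has $\delta_D=0$. The resulting bound $C D\ln t/\ln\ln t$ is optimal up to the value of $C$, for every $D\ge2$ and all large $t$, even among chains whose eigenstates are all MPS of bond dimension at most $D$.}

For comparison, the equilibrium fluctuations of $\Delta(t)$ grow as $t^{1/4}$ in a diffusive chain and as $t^{1/2}$ in a ballistic chain. Eq. \ref{main} requires no disorder, no LIOMs and no assumption on the spectrum. The closest earlier statement concerns translation-invariant injective MPS, on which the local terms of a parent Hamiltonian telescope \cite{garre,wang}. A truncated Hamiltonian then acts through boundary operators, so that the transferred energy stays bounded. Our examples show that no such uniform bound exists for general MPS.

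The question of Ref. \cite{friesdorf} thus receives a two-sided answer. MPS eigenstates force the transport of energy to be sub-logarithmic at every temperature. They do not forbid an isolated excitation from travelling ballistically (Section \ref{sec_ballistic}).

The plan is as follows. Section \ref{sec_models} contains the finite-range models and Section \ref{sec_lioms} their LIOMs. Eq. \ref{main} is proved in Section \ref{sec_bound} and its optimality in Section \ref{sec_optimal}. Section \ref{sec_ensembles} treats ensembles, entropic area-laws, arbitrary initial states and charges. Section \ref{sec_conclusion} lists what remains open. The locality estimates are derived in Appendix \ref{app_tails}.

\section{Finite-range Hamiltonians with a complete basis of Matrix-Product-States}
\label{sec_models}

\subsection{Definition of the models}

Each site $j=1,\dots,N$ carries a variable $n_j\in\{0,\dots,D-1\}$. The operator $m_j$ raises $n_j$ by one unit when $(n_{j-1},n_j,n_{j+1})$ matches one of the rules
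\begin{eqnarray}
(a+1,a,a)&\to&(a+1,a+1,a)\qquad\text{for even } a ,\nonumber\\
(a,a,a+1)&\to&(a,a+1,a+1)\qquad\text{for odd } a ,
\label{rules}
\end{eqnarray}
with $0\le a\le D-2$. It annihilates all other configurations. At the two ends, the condition on the missing neighbor is omitted. The Hamiltonian is
\begin{equation}
H=-\sum_{j=1}^N J_j\,(m_j+m_j^\dagger)+\sum_{j=1}^N h_j(n_j)+\sum_{j=1}^{N-1}w_j(n_j,n_{j+1}),
\label{model}
\end{equation}
with arbitrary real couplings $J_j$ and arbitrary real functions $h_j$ and $w_j$.

For $D=2$, the move $100\leftrightarrow110$ is that of Kitaev's domain-wall clock \cite{kitaev}, and clocks that sweep back and forth are standard in Hamiltonian complexity \cite{aharonov}. For qubits, the fragmentation into segments that contain one mobile kink has also been used to bound the entanglement growth in constrained circuits \cite{constrained}. We claim no novelty for this mechanism. The rules of Eq. \ref{rules} are designed to control the bond dimension in the entire Hilbert space for every $D$.

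\subsection{Decomposition into independent segments}

We call the bond $(j,j+1)$ {\it flat} if $n_{j+1}=n_j$, a {\it kink} if $n_j$ is odd and $n_{j+1}=n_j\pm1$, and a {\it wall} otherwise. In Eq. \ref{rules}, the bonds adjacent to the modified site are flat bonds or kinks, both before and after the move. Hence the walls and the values of their two sites are conserved.

Once these data are fixed, the walls cut the chain into segments. The corresponding sector is a tensor product over the segments, and $H$ is a constant plus a sum of Hamiltonians acting on separate segments. The products of segment eigenvectors, taken over all sectors, form an orthonormal eigenbasis of $H$.

To the right of a kink the value is even, and it remains constant up to the end of the segment. A segment therefore contains at most one kink. Its configuration is determined by $x=\sum_j n_j$, summed over the segment, and its Hamiltonian is tridiagonal in $x$. In the sector without walls, the configurations form a single path $x=0,1,\dots,(D-1)N$. The point $x=aN$ is the constant configuration $a$. Between $aN$ and $(a+1)N$, the kink crosses the chain from left to right if $a$ is even, and from right to left if $a$ is odd.

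\subsection{Bond dimension of the eigenstates}

Across a wall, the eigenstates above have Schmidt rank one. Consider a cut inside a segment, and let $a$ be the value of the site immediately to its left. If $a$ is odd, the left part of the segment is constant and equal to $a$. If $a$ is even, the right part is constant and equal to $a$. Every state of the segment thus reads
\begin{equation}
\sum_{a\ {\rm odd}}\ket{a\dots a}\otimes\ket{\chi_a}+\sum_{a\ {\rm even}}\ket{\chi_a}\otimes\ket{a\dots a},
\end{equation}
with $D$ terms in total. The Schmidt rank is at most $D$ across every bond, so {\it all the $D^N$ states of the eigenbasis are exact MPS of bond dimension at most $D$} \cite{vidal}.

For almost all fields $h_j(a)$, the spectrum is simple and there are no other eigenstates. Indeed, the discriminant of the characteristic polynomial of $H$ is a polynomial in the fields. It is nonzero for large fields that separate all the classical energies.

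\section{Local Integrals of Motion for spins one-half}
\label{sec_lioms}

\subsection{Complete set of exponentially localized pseudo-spins}

We take $D=2$, $w_j=0$ and $h_j(n_j)=h_jn_j$, with possibly random parameters satisfying
\begin{equation}
h_j\ge h>0,\qquad 0<J_j\le J,\qquad \gamma\equiv 4J/h<1 .
\end{equation}
We add two frozen sites $n_0=1$ and $n_{N+1}=0$, so that every segment has the form $1\dots10\dots0$. Let $x$ now denote the position of its last $1$. Up to a constant, the segment Hamiltonian is $U+W$, with the potential $U(x)=h_1+\dots+h_x$ and a hopping part of norm $\|W\|\le2J<h/2$.

Each level of the segment lies within $2J$ of exactly one value $U(x)$, and this correspondence is one-to-one. The eigenstates of $H$ are therefore labelled by the $2^N$ classical configurations. Let $\tau_j$ be the operator that reads the value $n_j$ of this label. The $\tau_j$ are $N$ commuting conserved projectors with one-dimensional joint eigenspaces. We now show that
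\begin{equation}
\tau_j=n_j+\sum_{p\ge1}\tau_j^{(p)},\qquad \|\tau_j^{(p)}\|\le\frac{\gamma^p}{2},\qquad \tau_j^{(p)}\ \text{supported on }[j-p,j+p].
\label{lioms}
\end{equation}

In the segment containing $j$, the operator $\tau_j$ is the spectral projector of $U+W$ above $\mu_j=U(j)-h_j/2$. As a principal value, it reads
\begin{equation}
\tau_j=\frac12+\int_{-\infty}^{\infty}\frac{dy}{2\pi}\,\frac{1}{U+W-\mu_j+iy}.
\end{equation}
The resolvent $g=(U-\mu_j+iy)^{-1}$ has norm at most $(h^2/4+y^2)^{-1/2}$, so the expansion in $W$ converges. The order zero gives $n_j$. The order $p\ge1$ gives $\tau_j^{(p)}=\int\frac{dy}{2\pi}\,g(-Wg)^p$, whose norm in every sector is at most
\begin{equation}
(2J)^p\left(\frac2h\right)^{p-1}\int_{-\infty}^{\infty}\frac{dy}{2\pi}\,\frac{1}{h^2/4+y^2}=\frac{\gamma^p}{2}.
\end{equation}

This term is a sum over the $p$-step walks of the kink, with weights that depend only on the walk. If a walk never flips the site $j$, all its energies lie on the same side of $\mu_j$, and the integral vanishes by closing the contour. Each remaining walk is implemented by a product of operators $m_i$ and $m_i^\dagger$ with $|i-j|<p$. This product vanishes unless the kink is present and the walk stays inside its segment, which is then the segment containing $j$. Hence one and the same operator on $[j-p,j+p]$ represents $\tau_j^{(p)}$ in all sectors. This proves Eq. \ref{lioms}.

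In particular, $\|n_j(t)-n_j\|\le\gamma/(1-\gamma)$ at all times. The eigenbasis nevertheless cannot be produced from product states by a local circuit of fixed depth. The lowest state of the wall-free sector has strictly positive amplitudes by the Perron-Frobenius theorem, and it satisfies $n_in_j=n_j$ for $i<j$. Its connected correlation $\langle n_j\rangle(1-\langle n_i\rangle)$ is thus nonzero at every distance.

\subsection{Ballistic kinks at zero field}
\label{sec_ballistic}

For $h_j=0$ and $J_j=J$, the eigenbasis still has bond dimension two, but the kink of the wall-free sector is a free tight-binding particle. A wave packet of momentum $\pi/2$ is turned into a packet of momentum $-\pi/2$ by applying $(-1)^{n_j}$ on the sites that it covers. The two packets then move in opposite directions at the speed $2J$. A local operation therefore has an effect of order one at a distance proportional to $t$. So MPS eigenstates imply no sub-linear light cone in operator norm.

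\section{Energy transferred in an eigenstate of an arbitrary finite-range Hamiltonian}
\label{sec_bound}

We return to Eq. \ref{setting}, with $H\psi=E\psi$. The idea is that a small Schmidt rank confines the distribution of $H_L$ to a few narrow windows. These windows may be very far apart, so the variance of $H_L$ is of no use. We flatten $H_L$ around each window and obtain an operator that is almost conserved on $\psi$. Bounding an integrated current through an almost conserved half-chain energy is also the strategy of Ref. \cite{deroeck}, where this operator comes from a strong-disorder expansion.

\subsection{Two consequences of locality}

Let $A=\lfloor H_L\rfloor$ be the integer part of $H_L$, with spectral projectors $\pi_q$ for $q\in\mathbb Z$. We write $V=\sum_pV_p$, where $V_p=\sum_q\pi_{q+p}V\pi_q$ shifts $A$ by $p$. For every integer $R\ge4$, we set $\varepsilon_R=(e^6/R)^{R/2}$. Appendix \ref{app_tails} proves
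\begin{equation}
\big\|{\bf 1}\big(|H_L+H_R-E|>R\big)\,\psi\big\|\le2\varepsilon_R
\label{tail1}
\end{equation}
and
\begin{equation}
\sum_p|p|\,\|V_p\|\le C,\qquad\qquad\sum_{|p|>R}|p|\,\|V_p\|\le6R\varepsilon_R .
\label{tail2}
\end{equation}

\subsection{The left energy is confined to $3D$ windows}

A relation between subsystem-energy statistics and entanglement was observed in Ref. \cite{najafi}. We need the following quantitative version. For $\nu\in\mathbb Z$, define
\begin{equation}
P_\nu={\bf 1}\big(\nu R\le H_L<(\nu+1)R\big),\qquad P'_\nu={\bf 1}\big((\nu-1)R\le E-H_R<(\nu+2)R\big).
\end{equation}
We claim that there is a set $\mathcal A$ of at most $3D$ {\it active} windows such that
\begin{equation}
\Big\|\sum_{\nu\notin\mathcal A}P_\nu\psi\Big\|\le\delta_D+4\varepsilon_R .
\label{windows}
\end{equation}

On the range of $P_\nu(1-P'_\nu)$, one has $|H_L+H_R-E|>R$. By Eq. \ref{tail1}, the vector $\psi'=\sum_\nu P_\nu P'_\nu\psi$ therefore satisfies $\|\psi-\psi'\|\le2\varepsilon_R$. If $\phi$ is the truncation of $\psi$ to its $D$ largest Schmidt terms, then $\|\psi'-\phi\|\le\delta_D+2\varepsilon_R$.

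For $i=0,1,2$, let $\Theta_i$ be the sum of the $P_\nu$ with $\nu\equiv i$ modulo $3$. Within one class, the left projectors $P_\nu$ are mutually orthogonal, and so are the right projectors $P'_\nu$. A Schmidt decomposition of $\Theta_i\psi'$ is thus obtained by collecting those of its terms $P_\nu P'_\nu\psi$. Its $D$ largest Schmidt terms belong to at most $D$ windows, which we declare active.

Since $\Theta_i$ acts only on the left, $\Theta_i\phi$ has Schmidt rank at most $D$. By the Eckart-Young theorem, keeping the $D$ largest Schmidt terms gives the best approximation of rank $D$. The inactive part of $\Theta_i\psi'$ therefore has norm at most $\|\Theta_i(\psi'-\phi)\|$. Summing the squares over $i$ bounds the inactive part of $\psi'$ by $\delta_D+2\varepsilon_R$. Replacing $\psi'$ by $\psi$ gives Eq. \ref{windows}.

\subsection{Construction of an almost conserved left energy}

We {\it mark} the active windows and their two neighbors, which makes at most $9D$ windows. We define $u$ on the integers by $u(q)=0$ for very negative $q$, and by
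\begin{equation}
u(q+1)=\begin{cases}u(q)+1&\text{if $q$ lies in a marked window,}\\ \max(u(q)-1,0)&\text{otherwise.}\end{cases}
\label{defu}
\end{equation}
Then $0\le u\le9DR$. The function $f(q)=q-u(q)$ has increments in $\{0,1,2\}$, and these increments vanish on the marked windows. Hence
\begin{equation}
|f(q+p)-f(q)|\le2|p|\ \text{ always},\qquad f(q+p)=f(q)\ \text{ if $q$ is in an active window and }|p|\le R.
\label{propf}
\end{equation}

The operator $F=f(A)$ is close to $H_L$, since
\begin{equation}
0\le H_L-F\le9DR+1 .
\label{close}
\end{equation}
It commutes with $H_L$ and $H_R$, so that
\begin{equation}
[H,F]=[V,F]=\sum_pV_p\,\big(f(A)-f(A+p)\big).
\end{equation}
By Eq. \ref{propf}, the terms with $|p|\le R$ annihilate the active part of $\psi$. Eqs. \ref{tail2} and \ref{windows} then give
\begin{equation}
\|[H,F]\psi\|\le2(\delta_D+4\varepsilon_R)\sum_{|p|\le R}|p|\,\|V_p\|+2\sum_{|p|>R}|p|\,\|V_p\|\le C(\delta_D+R\varepsilon_R).
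\label{almost}
\end{equation}

\subsection{Choice of the width of the windows}

Because $\psi$ is an eigenstate, $F(t)\psi=e^{i(H-E)t}F\psi$. The time derivative of this vector has the constant norm $\|[H,F]\psi\|$. With Eqs. \ref{close} and \ref{almost}, we obtain
\begin{equation}
\|\Delta(t)\psi\|\le9DR+1+Ct\,(\delta_D+R\varepsilon_R).
\end{equation}
For $R$ larger than a universal constant, one has
\begin{equation}
R\varepsilon_R\le e^{-\frac14R\ln R}.
\label{epsR}
\end{equation}
For $t\ge16$, one also has $\ell(t)\ln\ell(t)\ge\frac12\ln t$. The choice $R=\lceil C_0\ell(t)\rceil$, with $C_0$ large enough, therefore gives $tR\varepsilon_R\le1$ for all $t\geq 0$. This proves Eq. \ref{main}.

\section{Optimality with respect to the time and to the bond dimension}
\label{sec_optimal}

For every $D\ge2$ and every $T\ge T_0(D)$, we now exhibit a Hamiltonian of the form of Eq. \ref{model}, with all parameters bounded by $2$, and one of its MPS eigenstates, such that
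\begin{equation}
\frac1T\int_0^Tdt\,\|\Delta(t)\psi\|^2\ge c\,D^2\ell(T)^2 .
\label{lower}
\end{equation}
The Hamiltonian depends on $T$. It is brought to the form of Eq. \ref{setting} by pairing the sites outwards from the cut and rescaling by a universal factor, which only changes the constants. The operator $H_L$ collects the terms supported on the left of the cut.

\subsection{Choice of the fields}

We take $J_j=1$ and divide the chain into $6D$ blocks $i=-3D+1,\dots,3D$, with the cut between the blocks $0$ and $1$. Each block consists of $L$ storage sites followed by one idle site, so that $N=6D(L+1)$. The fields vanish on the idle sites. On the storage sites of the block $i$, they are
\begin{equation}
h_j(a)=\begin{cases}1&\text{if $i+\lceil a/2\rceil$ is an odd integer in }[1,D],\\0&\text{otherwise.}\end{cases}
\label{fields}
\end{equation}
All the fields vanish in the two outer thirds of the chain.

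We work in the wall-free sector $x=0,\dots,(D-1)N$. In a constant configuration, the energy is stored in packets of size $L$ that occupy alternate blocks. A sweep of the kink to the right moves each packet by one block to the left. A sweep to the left changes no field energy. The left field energy $X=\sum_{j\ {\rm left}}h_j(n_j)$ therefore equals $L\lceil a/4\rceil$ in the constant configuration $a$.

Let $y(x)$ be the total field energy minus its value at $x=0$. It vanishes except while a packet is being moved. It then runs through the values $0,1,\dots,L,L,\dots,1,0$, where the repetition of $L$ comes from the idle site.

\subsection{An explicit eigenstate and its gap}

Define the unnormalized amplitudes and the auxiliary potential
\begin{equation}
\psi(x)=\frac1{y(x)!},\qquad\qquad w(x)=\frac{\psi(x-1)+\psi(x+1)}{\psi(x)}-y(x),
\end{equation}
with $\psi=0$ outside the path. If $y(x)\ge1$, exactly one neighbor has the height $y(x)-1$ and contributes $y(x)$ to the ratio, while the other contributes at most $1$. If $y(x)=0$, each neighbor contributes at most $1$. Hence $0\le w(x)\le2$.

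Among the wall-free configurations, each one is identified by the values on a single bond. This bond is its kink, or the first bond if it is constant and even, or the last bond if it is constant and odd. So $w(x)$ is realized by couplings $w_j(n_j,n_{j+1})\in[0,2]$.

Up to an additive constant, the Hamiltonian of the sector has hopping $-1$ and potential $y+w$, and it annihilates $\psi$. Write any real eigenvector orthogonal to $\psi$ as $g(x)\psi(x)$, and call its energy $\omega$. A summation by parts gives
\begin{equation}
\omega\sum_x\psi(x)^2g(x)^2=\sum_x\psi(x)\psi(x+1)\,[g(x+1)-g(x)]^2 .
\end{equation}
Let $\sigma=\max g-\min g$. The path has at most $DN$ points and $1/L!\le\psi\le1$. By the Cauchy-Schwarz inequality, the right-hand side is at least $\sigma^2/(L!^2DN)$. Since $g$ changes sign, the sum on the left is at most $DN\sigma^2$. Therefore
\begin{equation}
\omega\ge(L!\,DN)^{-2}.
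\label{gap}
\end{equation}

\subsection{Lower bound on the transferred energy}

For each $a=0,\dots,D-1$, there are at least $N/3$ points with $|x-aN|<N/3$. They differ from the constant configuration $a$ only in an outer third, so they have $y=0$ and $X=L\lceil a/4\rceil$. Once $\psi$ is normalized, each of these $D$ disjoint sets has probability at least $1/(3D)$. With $a$ uniform on $\{0,\dots,D-1\}$, this gives
\begin{equation}
{\rm Var}_\psi(X)\ge\frac{L^2}{3}\,{\rm Var}\big(\lceil a/4\rceil\big)\ge cL^2D^2 .
\end{equation}

In terms of the excited states $\psi_k$ of the sector, one has
\begin{equation}
\|(X(t)-X)\psi\|^2=\sum_k2(1-\cos\omega_kt)\,|\braket{\psi_k|X|\psi}|^2 .
\end{equation}
If $T\ge2(L!\,DN)^2$, Eq. \ref{gap} gives $\omega_kT\ge2$. The average of $2(1-\cos\omega_kt)$ over $[0,T]$ is then at least $1$, and the average of the sum is at least ${\rm Var}_\psi(X)$.

Within the sector, $H_L-X$ consists of a hopping part and a diagonal part, each of norm at most $2$. The root-mean-square of $\|\Delta(t)\psi\|$ over $[0,T]$ is thus at least $cLD-8$. We finally choose $L=\lfloor\ell(T)/4\rfloor$. Then $L!^2\le\sqrt T$, and $2(DN)^2\le\sqrt T$ for $T\ge T_0(D)$. This proves Eq. \ref{lower}.

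\section{Consequences for stationary ensembles and for arbitrary initial states}
\label{sec_ensembles}

In this section, $H$ is again any Hamiltonian of the form of Eq. \ref{setting}. We fix an orthonormal eigenbasis $\psi_k$ and consider mixtures $\rho=\sum_k\rho_k\ket{\psi_k}\bra{\psi_k}$. They include the Gibbs states at all temperatures. For a simple spectrum, they also include the Diagonal Ensemble of every initial state.

\subsection{Memory of the energy profile}

Suppose that all the $\psi_k$ are MPS of bond dimension at most $D$. Eq. \ref{main} gives
\begin{equation}
\langle\Delta(t)^2\rangle_\rho\le CD^2\ell(t)^2 ,
\end{equation}
which excludes every power-law growth. The energy $H_\Lambda$ of an interval of bonds is the difference of two left energies. Since $\rho$ is stationary, it follows that
\begin{equation}
{\rm Re}\,\langle H_\Lambda(t)H_\Lambda\rangle_\rho-\langle H_\Lambda\rangle_\rho^2\ \ge\ {\rm Var}_\rho(H_\Lambda)-CD^2\ell(t)^2 .
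\end{equation}
When the variance is proportional to $|\Lambda|$, the relaxation time of a long interval is thus at least exponential in $\sqrt{|\Lambda|}/D$.

\subsection{Eigenstates with a R\'enyi area-law}

Suppose only that the eigenstate $\psi$ has a R\'enyi entropy $S_\alpha$ for some $0<\alpha<1$. We use the standard truncation estimate, in the spirit of Ref. \cite{verstraete}. With $z=\sum_i\lambda_i^\alpha=e^{(1-\alpha)S_\alpha}$, one has $\lambda_{D+1}^\alpha\le z/D$, and therefore
\begin{equation}
\delta_D^2\le z\,\lambda_{D+1}^{1-\alpha}\le\big(e^{S_\alpha}/D\big)^{\frac{1-\alpha}{\alpha}} .
\end{equation}
Choosing $D=\lceil e^{S_\alpha}t^{2\alpha/(1+\alpha)}\rceil$ in Eq. \ref{main} gives, for $t\ge1$,
\begin{equation}
\|\Delta(t)\psi\|\le Ce^{S_\alpha}\,\ell(t)\,t^{\frac{2\alpha}{1+\alpha}} .
\end{equation}
This is slower than the diffusive law $t^{1/4}$ when $\alpha<1/7$.

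\subsection{Eigenstates with a von Neumann area-law on average}

Let $S=\sum_k\rho_kS_k$ be the mean von Neumann entanglement entropy of the eigenstates across the cut. We fix a universal width $R$ with $4\varepsilon_R\le1/4$. Starting from $\rho$, we measure the window of $H_L$ at time $0$ and again at time $t$. The probability to find the same window twice is $\mathcal P(t)=\sum_\nu{\rm Tr}\,[P_\nu(t)P_\nu\rho P_\nu]$. We claim that for all $T>0$
\begin{equation}
\frac1T\int_0^Tdt\,\mathcal P(t)\ge c\,e^{-32S}.
\label{return}
\end{equation}
An average area-law therefore excludes any transport law, diffusive or subdiffusive, in which this return probability decays to zero.

To prove Eq. \ref{return}, take $D=\lceil e^{16S}\rceil$. Since $\lambda_i\le1/i$, the state $\psi_k$ satisfies $\delta_D^2\le S_k/\ln(D+1)$, so the mean of $\delta_D^2$ is at most $1/16$. By Eq. \ref{windows}, the mean weight of the inactive windows is at most $(1/4+1/4)^2=1/4$. The Cauchy-Schwarz inequality over the active windows, followed by convexity, gives
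\begin{equation}
\sum_k\rho_k\sum_\nu\braket{\psi_k|P_\nu|\psi_k}^2\ge\frac{(3/4)^2}{3D}=\frac3{16D}.
\label{ipr}
\end{equation}

We now follow Mazur's argument \cite{mazur} for the function
\begin{equation}
\Gamma(t)={\rm Re}\sum_\nu\langle P_\nu(t)P_\nu\rangle_\rho=\sum_{k,k',\nu}\rho_k\,|\braket{\psi_{k'}|P_\nu|\psi_k}|^2\cos\big((E_k-E_{k'})t\big) .
\end{equation}
For the probability density $\frac2T(1-\frac tT)$ on $[0,T]$, every cosine has a non-negative average. Keeping the terms $k=k'$ and using Eq. \ref{ipr}, the average of $\Gamma$ is at least $3/(16D)$. The Cauchy-Schwarz inequality for the families $P_\nu(t)\sqrt\rho$ and $P_\nu(t)P_\nu\sqrt\rho$ gives $\Gamma(t)^2\le\mathcal P(t)$. The average of $\mathcal P$ is therefore at least $(3/(16D))^2$. Since the density is bounded by $2/T$ and $D\le2e^{16S}$, Eq. \ref{return} follows.

\subsection{No initial state sustains a steady energy current}

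Suppose that all the $\psi_k$ have Schmidt rank at most $D$ across the cut, and that the local dimensions are at most $d$. We claim that, in operator norm and for $t\ge3$,
\begin{equation}
\|\Delta(t)\|\le C_d\,D^{3/2}\,\frac t{\ln t},
\label{opnorm}
\end{equation}
where $C_d$ depends only on $d$. The time-averaged current thus tends to zero, uniformly in $N$ and in the initial state. This covers, for instance, two halves prepared at different temperatures.

Let $u_k$ and $f_k$ be the functions of Section \ref{sec_bound} for the state $\psi_k$, and set $G=\sum_kf_k(A)\ket{\psi_k}\bra{\psi_k}$. By Eq. \ref{defu}, $u_k$ is a multiple of $R$ at the start of each window. On the window $\nu$, it has the form $\alpha_{k\nu}+\beta_{k\nu}(q-\nu R)$, with $0\le\alpha_{k\nu}\le9DR$ and $|\beta_{k\nu}|\le1$. There are as many descending windows as marked ones, so for each $k$ these coefficients vanish outside at most $18D$ windows. For a normalized vector $\varphi=\sum_kc_k\psi_k$, we obtain
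\begin{eqnarray}
\|(A-G)\varphi\|^2&=&\sum_\nu\Big\|P_\nu\sum_k\alpha_{k\nu}c_k\psi_k+P_\nu(A-\nu R)\sum_k\beta_{k\nu}c_k\psi_k\Big\|^2\nonumber\\
&\le&2\sum_k|c_k|^2\sum_\nu(\alpha_{k\nu}^2+R^2\beta_{k\nu}^2)\le CD^3R^2 .
\end{eqnarray}
Hence $K=H_L-G$ satisfies $\|K\|\le CD^{3/2}R$.

Moreover $[H,G]\psi_k=[H,f_k(A)]\psi_k$. In the normalized Hilbert-Schmidt norm $\|O\|_2^2={\rm Tr}(O^\dagger O)/{\rm Tr}\,1$, Eq. \ref{almost} gives $\|[H,G]\|_2\le CR\varepsilon_R$. So
\begin{equation}
\Delta(t)=K(t)-K+Z,\qquad Z=G(t)-G,\qquad\|Z\|_2\le CtR\varepsilon_R .
\end{equation}

Let $\mathbb E_r$ be the normalized partial trace that keeps the $r$ nearest sites on each side of the cut. It contracts both norms, and $\|\mathbb E_rZ\|\le d^{\,r}\|Z\|_2$. The Lieb-Robinson bound \cite{lieb,bravyi} provides a universal $v\ge1$ such that
\begin{equation}
\|O(s)-\mathbb E_rO(s)\|\le C\|O\|e^{v|s|-r}
\end{equation}
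for every $O$ supported within two sites of the cut. We apply it to $\Delta(t)=i\int_0^tds\,[\Phi_0,\Phi_{-1}](s)$ with $r=\lceil vt\rceil$, and find
\begin{equation}
\|\Delta(t)\|\le C+CD^{3/2}R+C\,d^{\,r}\,tR\varepsilon_R .
\end{equation}
By Eq. \ref{epsR}, the last term is bounded when $R=\lceil C_d\,t/\ln t\rceil$ with $C_d$ large enough. This proves Eq. \ref{opnorm}.

\subsection{The transport of a conserved charge is bounded}

Let $Q=Q_L+Q_R$ be a conserved sum of on-site charges with integer eigenvalues. Suppose that $H$ changes $Q_L$ by at most $\kappa$ units, that its spectrum is simple, and that all its eigenstates have Schmidt rank at most $D$ across the cut. Then at all times
\begin{equation}
\|Q_L(t)-Q_L\|\le2\kappa(D-1).
\label{charge}
\end{equation}
In particular, the charge transport capacity studied in Ref. \cite{jiang} is bounded independently of $N$.

Indeed, an eigenstate $\psi$ has a definite total charge. Its components with different $Q_L$ are thus orthogonal on both sides of the cut, and at most $D$ values of $Q_L$ occur. Suppose that two consecutive ones differ by more than $2\kappa$, and split $\psi=\psi_-+\psi_+$ at this gap. The vectors $(H-E)\psi_\pm$ have disjoint supports in $Q_L$ and sum to zero. Both therefore vanish, which contradicts the simplicity of $E$.

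It follows that $e^{-iHt}=\sum_ke^{-iE_kt}\ket{\psi_k}\bra{\psi_k}$ never changes $Q_L$ by more than $2\kappa(D-1)$. The matrix elements of $e^{i\theta Q_L}e^{-iHt}e^{-i\theta Q_L}$ between unit vectors are trigonometric polynomials in $\theta$ of at most this degree, bounded by one. Bernstein's inequality bounds their derivatives by the degree, which gives Eq. \ref{charge}.

\section{Conclusion}
\label{sec_conclusion}

A complete basis of exact MPS eigenstates can be realized with three-site interactions for every bond dimension, and with exponentially localized LIOMs for spins one-half. For any finite-range chain, this static property alone limits the energy transferred in equilibrium to the order $D\ln t/\ln\ln t$, and this order is attained in suitable eigenstates.

Two questions remain open. We do not know whether the bound of Eq. \ref{opnorm} for the worst initial state can be lowered to a logarithm. We also do not know whether MPS eigenstates imply a slow light cone for typical states, although Section \ref{sec_ballistic} excludes it in operator norm.

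\appendix

\section{Locality estimates}
\label{app_tails}

Estimates of this type go back to Araki \cite{araki}; see Refs. \cite{bouch,avdoshkin} for the counting and Ref. \cite{arad} for their application to energy distributions. We include a proof with constants that do not depend on the local dimension. For real $z$, we first show
\begin{equation}
\|e^{zH_L}Ve^{-zH_L}\|\le\exp(3e^{2|z|}),\qquad\|e^{z(H_L+H_R)}e^{-zH}\|\le\exp(3e^{2|z|}).
\label{araki}
\end{equation}

Both operators have the form $\sum_mz^mO_m/m!$. For the first, $O_0=\Phi_0$ and $O_{m+1}=\sum_{b<0}[\Phi_b,O_m]$. For the second, $O_0=1$ and $O_{m+1}=\sum_{b\ne0}[\Phi_b,O_m]-O_m\Phi_0$.

In both cases, $O_m$ is a sum of terms of norm at most $2^m$, each supported on an interval of bonds containing the bond $0$. A term on $l$ bonds produces at most $l$ terms on the same interval and two terms on $l+1$ bonds. The number of terms is therefore bounded by $(\xi\partial_\xi+2\xi)^m\xi$ evaluated at $\xi=1$. Differentiation with respect to $s$ verifies the identity
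\begin{equation}
\sum_m\frac{s^m}{m!}(\xi\partial_\xi+2\xi)^m\xi=\xi\exp\big(s+2\xi(e^s-1)\big).
\end{equation}
Taking $\xi=1$ and $s=2|z|$ gives Eq. \ref{araki}.

We now choose $z=\pm\frac12\ln R$, so that both bounds equal $e^{3R}$. The second gives $\|e^{z(H_L+H_R-E)}\psi\|\le e^{3R}$. Each of the two tails in Eq. \ref{tail1} thus has norm at most $e^{3R}R^{-R/2}=\varepsilon_R$.

The values of $H_L$ on the ranges of $\pi_q$ and $\pi_{q+p}$ differ by at least $|p|-1$. The first bound, with $z$ of the sign of $p$, therefore gives
\begin{equation}
\|V_p\|=\max_q\|\pi_{q+p}V\pi_q\|\le e^{3R}R^{-(|p|-1)/2}.
\end{equation}
For $R\ge4$, it follows that
\begin{equation}
\sum_{|p|>R}|p|\,\|V_p\|\le2\varepsilon_R\sum_{i\ge0}(R+1+i)2^{-i}=(4R+8)\varepsilon_R\le6R\varepsilon_R .
\end{equation}
The case $R=4$, together with $\|V_p\|\le1$, bounds the full sum. This proves Eq. \ref{tail2}.

\section{Range of the parent Hamiltonians of Ref. \cite{monthus}}
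\label{app_range}

With $Z_n=\sigma_1^z\cdots\sigma_n^z$ and $X_n=\sigma_n^x\sigma_{n+1}^x$, the integrals of motion of Ref. \cite{monthus} are $\epsilon_n^z=\cos\theta_n\,Z_n+\sin\theta_n\,X_n$ for $n<N$, and $\epsilon_N^z=Z_N$. The most general parent Hamiltonian is $H=\sum_IJ_I\prod_{n\in I}\epsilon_n^z$, where $I$ runs over the subsets of $\{1,\dots,N\}$. We assume that $\sin\theta_n\cos\theta_n\ne0$ for all $n<N$.

The $Z_n$ and $X_n$ are independent in the Pauli group. Hence all the Pauli strings obtained by expanding these products are distinct, and none can cancel. If $J_I\ne0$ and $n=\max I$, then $H$ contains the string $Z_n\prod_{m\in I,\,m<n}X_m$, which acts non-trivially on each of the sites $1,\dots,n$. If $H$ is a sum of terms acting on at most $r$ consecutive sites, this forces $n\le r$. So $H$ acts only on the first $r+1$ spins.

\end{document}
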